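\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}
\title{Indecomposable involutive solutions of the Yang--Baxter equation of arbitrary multipermutation level and their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

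\begin{abstract}
Jedli\v cka and Pilitowska classified the indecomposable involutive solutions of the Yang--Baxter equation of multipermutation level~2 and conjectured that there are at most $2^{cn}$ indecomposable solutions of size~$n$. We treat all levels at once and show that the number of indecomposable multipermutation solutions of size~$n$ is $p^{n/p}\,2^{o(n)}$, where $p=3$ if $3\mid n$ and $p$ is the least prime divisor of $n$ otherwise. This proves the conjecture for multipermutation solutions, with the optimal constant. For arbitrary indecomposable solutions we show that the permutation group has $O(\log^2 n)$ generators and that there are at most $2^{O(n\log^2 n)}$ such solutions. Hence almost all solutions are decomposable, as conjectured by Vendramin.
\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation comes from statistical mechanics and from the theory of quantum groups. Its combinatorial version was proposed by Drinfeld \cite{Dr}. A \emph{set-theoretic solution} is a set $X$ with a map $r(x,y)=(\sigma_x(y),\tau_y(x))$ on $X^2$ such that
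\[(\mathrm{id}\times r)(r\times \mathrm{id})(\mathrm{id}\times r)=(r\times \mathrm{id})(\mathrm{id}\times r)(r\times \mathrm{id}).\]
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are bijections, and \emph{involutive} if $r^2=\mathrm{id}$.

\begin{convention}
A \emph{solution} means a non-degenerate involutive set-theoretic solution. Solutions are counted up to isomorphism, and $\log$ is to base~$2$.
\end{convention}

A solution is \emph{indecomposable} if its \emph{permutation group} $\GG(X)=\langle\sigma_x\mid x\in X\rangle$ is transitive. Identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$ gives a solution $\Ret(X)$, the \emph{retraction} \cite{ESS}. If $k$ retractions, and no fewer, reduce $X$ to a point, then $X$ is a \emph{multipermutation solution of level}~$k$. We write $N(n)$ for the number of indecomposable solutions of size $n$, and $M(n)$ for the number of those that are multipermutation solutions.

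Etingof, Schedler and Soloviev \cite{ESS} proved that $N(p)=1$ for a prime $p$. The solutions of size $p^2$ were described by Dietzel, Properzi and Trappeniers \cite{DPT}, and small sizes were enumerated in \cite{AMV}. Castelli and Trappeniers \cite{CT} treated abelian permutation groups, and Darlington and Wiertel \cite{DW} those of order $p^3$. Ced\'o and Okni\'nski \cite{CO} showed that $N(n)=M(n)$ for square-free $n$. General constructions from braces are due to Bachiller, Ced\'o and Jespers \cite{BCJ} and to Rump \cite{Rump20,Rump23}.

Our starting point is the paper \cite{JP} of Jedli\v cka and Pilitowska (see \cite{JP25} for its non-involutive sequel). They obtained all indecomposable solutions of level~2 as images of one universal solution, and showed that their permutation groups have two generators. They deduced \cite[Section~6]{JP} that, for a prime $p$ and $m\ge2$,
\begin{equation}\label{lower}
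\text{there are at least }\ \frac{p^m-p}{p-1}\ge p^{m-1}\ \text{ indecomposable solutions of level 2 and size }pm.
\end{equation}
They then conjectured that $N(n)<2^{cn}$ for a constant $c$. They also recorded the conjecture of Vendramin that the ratio of indecomposable to decomposable solutions tends to~$0$. We know of no earlier upper bound of the form $2^{o(n^2)}$ for $N(n)$, or even for $M(n)$.

We first carry the construction over to all levels (Theorem~\ref{th:constr}). This is a short adaptation of the methods of \cite{BCJ,Rump20}. The new results are the following two theorems.

\begin{theorem}\label{th:A}
Let $\gamma(n)=\max\{(\log p)/p \mid p\text{ a prime divisor of }n\}$. Then
\[\log M(n)=\gamma(n)\,n+o(n)\qquad\text{as } n\to\infty .\]
In particular $M(n)\le 3^{n/3+o(n)}$, with equality when $3\mid n$. For square-free $n$, the same formula holds for $N(n)$.
\end{theorem}

So all levels together have the same exponential growth as level~2 alone.

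\begin{theorem}\label{th:B}
The permutation group of an indecomposable solution of size $n\geq2$ is generated by at most $3\log^2n+5\log n+2$ elements. Moreover, $N(n)\le 2^{O(n\log^2 n)}$.
\end{theorem}

This proves the conjecture of Vendramin (Corollary~\ref{cor:V}). It does not prove the whole conjecture of \cite{JP}: outside the multipermutation class, a factor $\log^2n$ remains in the exponent.

Section~\ref{sec:braces} collects facts on braces. Section~\ref{sec:mult} contains the construction and a first exponential bound, which Section~\ref{sec:sharp} sharpens to Theorem~\ref{th:A}. Section~\ref{sec:gen}, which is independent of the two preceding ones, deals with generators. Section~\ref{sec:enum} completes the proof of Theorem~\ref{th:B}.

\section{Structure braces}\label{sec:braces}

The facts in this section are standard; see \cite{ESS,Rump05,Rump07,CJO}. Permutations $\sigma_x$ of a set $X$ define a solution if and only if the map $\delta\colon x\mapsto\sigma_x^{-1}(x)$ is bijective and
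\begin{equation}\label{cycle}
\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}\qquad\text{for all }x,y\in X.
\end{equation}

The \emph{structure brace} $G(X)$ is the free abelian group on $X$, with a second group operation
\[ab=a+\lambda_a(b).\]
Here $\lambda$ is an action of the multiplicative group by additive automorphisms that permute the basis $X$, and $\lambda_x$ extends $\sigma_x$. For $x\in X$ we write $a(x)$ for $\lambda_a(x)$, and $G(X)_x$ for the stabilizer. The set $X$ generates the multiplicative group, which is solvable if $X$ is finite. Group-theoretic terms refer to the multiplication unless we say otherwise. We have
\begin{equation}\label{basic}
a+b=a\,\lambda_a^{-1}(b),\qquad a^{-1}b=\lambda_a^{-1}(b-a).
\end{equation}
Hence an additive subgroup $J$ with $\lambda_a(J)=J$ for all $a\in J$ is also a subgroup; we call it a \emph{subbrace}. If $\lambda_u(a)=a$ then $ua=u+a=a\lambda_a^{-1}(u)$. Thus
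\begin{equation}\label{conj}
\lambda_u(a)=a\quad\Longrightarrow\quad a^{-1}ua=\lambda_a^{-1}(u).
\end{equation}

The \emph{socle} $\Soc G(X)=\ker\lambda$ is a $\lambda$-invariant additive subgroup, and the quotient is $\GG(X)$. For $u$ in the socle, $uv=u+v$ and $gug^{-1}=\lambda_g(u)$. So a $\lambda$-invariant additive subgroup of the socle is normal, and its additive and multiplicative cosets agree.

An epimorphism of solutions $\pi\colon X\to Y$ extends to a map $\pi\colon G(X)\to G(Y)$ preserving both operations. Its kernel $K(X/Y)$ consists of the vectors whose coordinates sum to zero on every fibre. We call $\pi$ \emph{retractive} if $\sigma_x$ depends only on $\pi(x)$. In that case $K(X/Y)\subseteq\Soc G(X)$, and so $G(Y)$ acts on $X$.

For a finitely generated abelian group $A$, let $\rk A$ be its least number of generators. It does not increase on passing to subgroups or quotients.

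\section{Multipermutation solutions of arbitrary level}\label{sec:mult}

Let $Y$ be an indecomposable solution, $y\in Y$ and $H\le G(Y)_y$. We denote by $\mathcal S(Y,y,H)$ the set $G(Y)/H$ with the permutations
\[\sigma_{gH}(g'H)=g(y)\,g'H,\]
where the point $g(y)\in Y$ is regarded as an element of $G(Y)$. We call $H$ \emph{separating} if the elements of $Y$ are distinct modulo the normal core of $H$ in $G(Y)$. Let $U_0=\{u_0\}$ be the one-element solution. Put $U_{k+1}=\mathcal S(U_k,u_k,1)$, and let $u_{k+1}$ be the trivial coset.

\begin{theorem}\label{th:constr}
\begin{enumerate}
\item $\mathcal S(Y,y,H)$ is an indecomposable solution, and $gH\mapsto g(y)$ is retractive. Every retractive map from an indecomposable solution onto $Y$ is of this form.
\item The indecomposable solutions with retraction $Y$ are the $\mathcal S(Y,y,H)$ with $H$ separating. Two separating subgroups $H,H'$ give isomorphic solutions if and only if $H'=g\alpha(H)g^{-1}$ for some $\alpha\in\Aut(Y)$ and $g\in G(Y)$ with $g(\alpha(y))=y$.
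\item Every indecomposable solution of level at most $k$ is a homomorphic image of $U_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\pi(gH)=g(y)$. This map is $G(Y)$-equivariant. For cosets $x,x'$, both sides of \eqref{cycle} are the action of $\pi(x)+\pi(x')$, by \eqref{basic}. The map $\delta$ sends the fibre over $w\in Y$ bijectively onto the fibre over $\delta(w)$. So we have a solution, and it is indecomposable because $Y$ generates $G(Y)$. Conversely, if $X\to Y$ is retractive, then $X$ is a transitive $G(Y)$-set, and we take for $H$ the stabilizer of a point over $y$.

(2) The subgroup $H$ is separating exactly when distinct elements of $Y$ act differently on $G(Y)/H$. An isomorphism of two such solutions is the same as an automorphism $\alpha$ of their retraction $Y$, together with an $\alpha$-equivariant bijection lying over $\alpha$. Such a bijection exists exactly when $\alpha(H)$ is the stabilizer of a coset $g^{-1}H'$ lying over $\alpha(y)$.

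(3) By induction there is an epimorphism $f\colon U_{k-1}\to Y=\Ret(X)$. Write $X=\mathcal S(Y,f(u_{k-1}),H)$. Then $g\mapsto f(g)H$ is an epimorphism $U_k\to X$.
\end{proof}

From now on all solutions are finite.

\subsection*{Primitive extensions}
A retractive map $Z'\to Z$ of indecomposable solutions is a \emph{primitive extension of degree} $b\ge2$ if its fibres have size $b$ and $G(Z)_z$ acts primitively on the fibre over $z$. We count extensions up to isomorphism over $Z$.

Let $Z$ be an indecomposable multipermutation solution. Refine each step of its retraction series by a maximal chain of subgroups between $H$ and $G(Y)_y$. This gives a \emph{tower} of primitive extensions
\[Z=Z_0\to Z_1\to\dots\to Z_s,\qquad |Z_s|=1 .\]
Put $K_j=K(Z/Z_j)$ for $j\le s$, and $K_{s+1}=G(Z)$. For a subgroup $\Delta\le G(Z)$, let $\gr_j\Delta$ be the image of $\Delta\cap K_{j+1}$ in $G(Z_j)$.

The groups $\gr_jG(Z)$ are $K(Z_j/Z_{j+1})$ for $j<s$, and $G(Z_s)\cong\Z$. They lie in the socles of the braces $G(Z_j)$. They are free abelian, and their ranks add up to $|Z|$. (This is the poly-$\Z$ structure of $G(Z)$ found in \cite{JO}.) The following properties are immediate.
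\begin{itemize}
\item[(G1)] $\gr_j(g\Delta g^{-1})=\lambda_g(\gr_j\Delta)$.
\item[(G2)] If $\Delta\le\Gamma$, then $[\Gamma:\Delta]=\prod_j[\gr_j\Gamma:\gr_j\Delta]$, and $\Gamma$ is generated by $\Delta$ and $\sum_j\rk(\gr_j\Gamma/\gr_j\Delta)$ further elements.
\item[(G3)] Every subgroup of $G(Z)$ is generated by $|Z|$ elements. A subbrace of additive rank $\rho$ is generated by $\rho$ elements.
\end{itemize}

For a group $L$ and a prime $p$, put $\Phi_p(L)=[L,L]L^p$ and $r_p(L)=\dim_{\F_p}L/\Phi_p(L)$. The next lemma is the usual way of counting maximal subgroups of a solvable group; compare \cite{LS}.

\begin{lemma}\label{lem:count}
Let $Z$ be an indecomposable multipermutation solution of size $m$, let $z\in Z$ and $\Gamma=G(Z)_z$. The degree $b$ of a primitive extension of $Z$ is a power of a prime $\ell$. The extension is determined by an irreducible $\F_\ell\Gamma$-module $V$ of order $b$ and a cocycle $c\in Z^1(\Gamma,V)$. For a given $b$, at most $m$ modules $V$ occur, and
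\[|Z^1(\Gamma,V)|\le b^m,\qquad |Z^1(\Gamma,V)|\le b^{\,b!+r_\ell(C_\Gamma(V))}.\]
\end{lemma}

\begin{proof}
By Theorem~\ref{th:constr}, the extension is determined by the action of $\Gamma$ on the fibre over $z$. A solvable primitive group is affine. So the fibre is an irreducible module $V$, on which $\Gamma$ acts by $v\mapsto gv+c(g)$.

Take the least $j$ such that $\Gamma\cap K_{j+1}$ acts non-trivially on the fibre. Its image is an abelian normal subgroup of the primitive group, hence is the translation group $V$. Thus $V$ is a quotient of the module $\gr_j\Gamma\otimes\F_\ell$. These modules have at most $m$ composition factors altogether.

The first inequality follows from (G3). For the second, note that a cocycle restricts to a homomorphism $C_\Gamma(V)\to V$, and that $[\Gamma:C_\Gamma(V)]\le b!$.
\end{proof}

\begin{corollary}\label{cor:first}
$M(n)\le 2^{\,n+2\log^2n}$.
\end{corollary}

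\begin{proof}
A tower has at most $\log n$ steps, so there are at most $n^{\log n}$ sequences of sizes $n=n_0>\dots>n_s=1$. With $b_i=n_i/n_{i+1}$, each sequence carries at most $\prod_i n_{i+1}b_i^{\,n_{i+1}}$ towers. Finally, $n_{i+1}\log b_i\le n_i-n_{i+1}$.
\end{proof}

\section{Enumeration of multipermutation solutions}\label{sec:sharp}

Corollary~\ref{cor:first} allows every step of a tower to have as many choices as possible. We show that this cannot happen. Almost every extension creates so many commutators that the choices spent on it are lost at a later step.

Let $\pi\colon Z'\to Z$ be a primitive extension of degree $b$, with $|Z|=m$ and $K=K(Z'/Z)$. For every $L\le G(Z')$,
\begin{equation}\label{drop}
r_p(L)-r_p(\pi(L))=\dim_{\F_p}\,(K\cap L)/(K\cap\Phi_p(L))\le (b-1)m .
\end{equation}

\begin{de}
The extension is \emph{$(C,\varepsilon)$-rigid} if
\begin{equation}\label{rigid}
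r_p(L)-r_p(\pi(L))\le(b-1-\log b+\varepsilon)\,m
\end{equation}
for every prime $p$ and every subgroup $L$ of index at most $C$ in a stabilizer $G(Z')_{z'}$, $z'\in Z'$.
\end{de}

\begin{proposition}\label{prop:rigid}
Let $b$, $C$ and $\varepsilon>0$ be given, and let $m$ be sufficiently large. Then an indecomposable multipermutation solution $Z$ of size $m$ has at most $2^{\varepsilon m}$ primitive extensions of degree $b$ that are not $(C,\varepsilon)$-rigid.
\end{proposition}

\begin{proof}
Let $b$ be a power of the prime $\ell$. Choose $\eta\in(0,1)$ and an integer $B$ such that
\[2\eta b+\frac{\log(6B)}{B}\le\frac\varepsilon2,\qquad \Bigl(\eta+\frac1B\Bigr)\log b\le\frac\varepsilon2 .\]
Put $h=(3Bb)!$ and $C_1=3BbC$, where we may assume that $C$ is an integer. Choose $q$ with $h(1-1/h)^q\le\eta$. Then choose $\theta\in(0,1)$ with
\[2\theta\,(b+q\log h+\log C_1!)\le\varepsilon/4,\]
and finally $R$ with $(1-\theta)^{\eta R}\le\eta/4$. None of these numbers depends on $Z$ or $m$.

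\smallskip\noindent\textbf{Step 1. Cells.}
Fix a tower for $Z$, and let $t$ be maximal with $m/|Z_t|\le B$. The fibres of $Z\to Z_t$ have size at most $B$, and those of $Z\to Z_{t+1}$ are larger than $B$. So we can partition $Z$ into \emph{cells} $F$ with $B\le|F|\le3B$, each being a union of fibres over $Z_t$ inside one fibre over $Z_{t+1}$.

For a union of cells $T$, let $N_T\subseteq G(Z)$ consist of the vectors supported on $T$ with sum zero on each cell. The image of $N_Z$ in $G(Z_t)$ lies in $K(Z_t/Z_{t+1})$, so it acts trivially on $Z_t$. Hence $N_Z$ preserves every cell, and every $N_T$ is a subbrace.

We claim that there are a union of cells $T$ with $|T|\le2\theta m$, and elements $g_1,\dots,g_R\in G(Z)$, such that
\begin{equation}\label{cover}
\Bigl|Z\setminus\bigcup_{i\in I}g_i^{-1}(T)\Bigr|\le\eta m\qquad\text{for all }I\subseteq\{1,\dots,R\}\text{ with }|I|\ge\eta R .
\end{equation}
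First take the $g_i$ independently and uniformly modulo the socle. The expected number of $w\in Z$ for which two of the points $g_i(w)$ share a cell is at most $3BR^2$. Fix $g_i$ for which this number is at most $3BR^2$. Now put each cell into $T$ independently with probability $\theta$. For a given $I$, the left side of \eqref{cover} has mean at most $\eta m/4+3BR^2$. It is a sum of $m$ indicators, each independent of all but at most $3BR^2$ of them, so its variance is $O(m)$. Likewise $|T|$ has mean $\theta m$ and variance $O(m)$. Chebyshev's inequality proves the claim for large $m$. We fix $T$ and the $g_i$.

\smallskip\noindent\textbf{Step 2. Good and bad points.}
Let $\pi\colon Z'\to Z$ be a primitive extension of degree $b$, and let $L$ have index at most $C$ in a point stabilizer of $G(Z')$. For a cell $F$ write $F'=\pi^{-1}(F)$. For a union of cells $U$, let $N'_U\subseteq G(Z')$ consist of the vectors supported on $\pi^{-1}(U)$ with sum zero on each $F'$. Then $\pi(N'_U)=N_U$, so $N'_U$ preserves each $F'$ and is a subbrace. Its orbits have size at most $3Bb$, whence $[N'_U:L\cap N'_U]\le C_1$. Put
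\[A=L\cap N'_T,\qquad \bar A=\pi(A),\qquad\text{so that}\quad [N_T:\bar A]\le C_1 .\]

The stabilizer of $w\in Z$ acts on $\pi^{-1}(w)$ as an affine group. Let $D_F$ be the group of those $u\in N_Z$ that fix $F$ pointwise and act by a translation on each fibre over $F$. Membership in $D_F$ depends only on the permutation induced on $F'$, and $[N_Z:D_F]\le h$. We call $w\in F$ \emph{good} if $\bar A\cap D_F$ acts non-trivially on $\pi^{-1}(w)$, and \emph{bad} otherwise.

\smallskip\noindent\textbf{Step 3. If at most $\eta m$ points are bad, then \eqref{rigid} holds for $L$ and every $p$.}
Call a cell $F$ \emph{deficient} for $a_1,\dots,a_q\in A$ if some permutation of $F'$ induced by $A$ is induced by none of the $a_i$. If the $a_i$ are chosen uniformly modulo the socle, this has probability at most $h(1-1/h)^q\le\eta$. So we can fix $a_1,\dots,a_q$ whose deficient cells cover at most $\eta m$ points. A cell is \emph{usable} if it is neither deficient nor contained in $T$.

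Let $F$ be usable. A random element of $\bar A\cap D_F$ acts non-trivially over a given good point of $F$ with probability at least $1/2$. By repeated halving we find a set $J_F$ of at most $\log(6B)$ indices with two properties: $\pi(a_i)\in D_F$ for all $i\in J_F$, and over each good point of $F$ one of these $a_i$ acts non-trivially.

Let $P_i$ be the sum of the $N'_F$ over the usable cells with $i\in J_F$. Let $P_i^\circ$ be the subgroup of those elements of $P_i\cap L$ that fix $\pi^{-1}(T)$ pointwise. Then $[P_i:P_i^\circ]\le\kappa$, where $\kappa=C_1h^{|T|}$. The additive span of $P_i^\circ$ also has index at most $\kappa$ in $P_i$. Indeed, for a suitable integer $e>0$, the subgroup $eP_i$ lies in the socle and in $P_i^\circ$, and its additive and multiplicative cosets in $P_i$ agree.

Let $u\in P_i^\circ$ and $a=a_i$. The vector $a^{-1}$ is supported on $\pi^{-1}(T)$, so $\lambda_u$ fixes it, and $aua^{-1}=\lambda_a(u)$ by \eqref{conj}. Moreover $\lambda_a(u)-u\in K$, because $\pi(a)$ fixes the support of $\pi(u)$ pointwise. As $K$ lies in the socle, $\lambda_a(u)=(\lambda_a(u)-u)\,u$. Therefore
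\[\lambda_a(u)-u=aua^{-1}u^{-1}\in K\cap\Phi_p(L).\]
The two operations agree on $K$. Hence $K\cap\Phi_p(L)$ contains a subgroup of index at most $\kappa^q$ of
\[E=\sum_{i=1}^q(\lambda_{a_i}-1)P_i .\]
By \eqref{drop}, the left side of \eqref{rigid} is at most $\rk(K/E)+q\log\kappa$.

For each usable $F$ and each $i\in J_F$, adjoin to $E$ the vector $a_i(v)-v$ for one point $v\in F'$. This adds at most $(m/B)\log(6B)$ generators. The resulting group $E^+\le K$ contains $a_i(v)-v$ for all $v\in F'$.

Now $K$ is the direct sum, over $w\in Z$, of the groups of vectors with sum zero on $\pi^{-1}(w)$. Let $w$ be a good point of a usable cell $F$. Then some $a_i$ with $i\in J_F$ acts on $\pi^{-1}(w)$ as a non-trivial translation, which has $b/\ell$ cycles. So the image of this summand in $K/E^+$ needs at most $b/\ell-1$ generators. We have $b/\ell-1\le b-1-\log b$: for $b=3$ this is checked directly, and otherwise $\log b\le b/2$. There are at most $(2\eta+2\theta)m$ other points $w$, each contributing less than $b$. Altogether, the left side of \eqref{rigid} is at most
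\[(b-1-\log b)m+\Bigl(2\eta b+\frac{\log(6B)}B+2\theta b+2\theta q\log h\Bigr)m+q\log C_1 .\]
For large $m$ this gives \eqref{rigid}.

\smallskip\noindent\textbf{Step 4. Counting the remaining extensions.}
By Step 3, an extension that is not rigid has more than $\eta m$ bad points for some $L$. By averaging, there is $z\in Z$ such that
\[I=\{i\mid g_i(z)\text{ is bad}\}\]
has at least $\eta R$ elements. Let $\Gamma=G(Z)_z$, and let $(V,c)$ describe the extension as in Lemma~\ref{lem:count}.

We record $(z,V,I,\bar A)$. By (G3), $N_T$ is generated by $|T|$ elements, so it has at most $C_1(C_1!)^{|T|}$ subgroups of index at most $C_1$. Hence there are at most $m^2\,2^R\,C_1\,2^{\varepsilon m/4}$ records.

The record determines every $D_F$. Indeed, $u\in N_Z$ lies in $D_F$ if and only if $g^{-1}ug\in C_\Gamma(V)$ whenever $g(z)\in F$. So it also determines
\[\Delta=\bigl\langle g_i^{-1}(\bar A\cap D_{F_i})g_i\bigm| i\in I\bigr\rangle\le\Gamma,\]
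where $F_i$ is the cell containing $g_i(z)$. These points are bad, so $\Delta$ acts trivially on the fibre over $z$. Thus $c$ vanishes on $\Delta$.

Put $\Lambda_j=\sum_{i\in I}\lambda_{g_i}^{-1}(\gr_jN_T)$. Each $\bar A\cap D_{F_i}$ has index at most $C_1h$ in $N_T$. By (G1) and (G2), $\Gamma$ is generated by $\Delta$ and at most
\begin{equation}\label{extra}
\sum_j\rk\bigl(\gr_jG(Z)/\Lambda_j\bigr)+R\log(C_1h)
\end{equation}
further elements. Let $U=Z\setminus\bigcup_{i\in I}g_i^{-1}(T)$, which is a union of fibres over $Z_t$, and let $U_j$ be its image in $Z_j$. We estimate the terms of the sum in three ranges.
\begin{itemize}
\item For $j<t$, the group $\Lambda_j$ consists of the vectors of $K(Z_j/Z_{j+1})$ supported outside $U_j$. These terms add up to $|U|-|U_t|$.
\item For $j=t$, join two points of $Z_t$ if both lie in the image of one set $g_i^{-1}(F)$, with $i\in I$ and $F$ a cell in $T$. Then $\Lambda_t$ consists of the vectors with sum zero on every connected component. A component is either a point of $U_t$ or has at least $B$ preimages in $Z$. So this term is at most $|U_t|+m/B-|Z_{t+1}|$.
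\item The terms with $j>t$ add up to at most $|Z_{t+1}|$.
\end{itemize}
By \eqref{cover}, the number \eqref{extra} is at most $(\eta+1/B)m+O(1)$. So each record allows at most $2^{\varepsilon m/2+O(1)}$ cocycles $c$. For large $m$, the total is at most $2^{\varepsilon m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By \eqref{lower}, $\log M(n)\ge\gamma(n)n-\log n$; for prime $n$ this is trivial. The statement on square-free $n$ follows from the formula and \cite{CO}. It remains to prove the upper bound.

Fix an integer $D\ge3$ and $\varepsilon>0$. Put $C=D\cdot D!$, and let $n$ be large. We count towers $X_0\to\dots\to X_s$ with $|X_0|=n$. Fix the sizes $n_i=|X_i|$, in one of at most $n^{\log n}$ ways, and put
\[b_i=n_i/n_{i+1},\qquad w_i=n_{i+1}\log b_i .\]
Let $t$ be maximal with $n/n_t\le D$, so that $t\le\log D$.

As in Corollary~\ref{cor:first}, the part $X_t\to\dots\to X_s$ can be chosen in at most $n^{\log n}2^{w_t+n_{t+1}}$ ways. Since $b_t\le n/n_{t+1}$ and $n/n_{t+1}>D$, we have
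\[w_t+n_{t+1}\le n\,(1+\log D)/D .\]

Next fix, in one of at most $D$ ways, the set $\mathcal R$ of those $i<t$ for which $X_i\to X_{i+1}$ is $(C,\varepsilon)$-rigid. We choose $X_{t-1},\dots,X_0$ in this order. For $i<t$ we have $b_i\le D$ and $n_{i+1}\ge n/D$. So a step $i\notin\mathcal R$ has at most $2^{\varepsilon n}$ choices, by Proposition~\ref{prop:rigid}. A step $i\in\mathcal R$ has at most $n2^{w_i}$ choices, by Lemma~\ref{lem:count}.

If $\mathcal R\neq\emptyset$, we treat the step $i=\min\mathcal R$ more carefully. Put $W=\sum_{j\in\mathcal R\setminus\{i\}}w_j$. Let $\Gamma\le G(X_{i+1})$, $V$ and $\ell$ be as in Lemma~\ref{lem:count}, and let $L_j$ be the image of $L=C_\Gamma(V)$ in $G(X_j)$, for $i<j\le t$. Then $L_j$ has index at most $D!\,n_{i+1}/n_j\le C$ in a point stabilizer. We apply \eqref{rigid} for $j\in\mathcal R$, \eqref{drop} for the other $j<t$, and (G3) to $L_t$. This gives
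\[r_\ell(L)=r_\ell(L_t)+\sum_{i<j<t}\bigl(r_\ell(L_j)-r_\ell(L_{j+1})\bigr)\le n_{i+1}-W+t\varepsilon n .\]
Since $2\le b_i\le D$, Lemma~\ref{lem:count} leaves at most
\[n\,D^{D!}\,2^{\,w_i-W+t\varepsilon n\log D}\]
choices for this step. The term $-W$ cancels the contribution of all the other rigid steps. Also $b_i$ is a power of the prime $\ell$, which divides $n$. Hence $w_i=n_i(\log b_i)/b_i\le n(\log\ell)/\ell\le\gamma(n)n$.

Whether or not $\mathcal R$ is empty, we obtain
\[\log M(n)\le\gamma(n)n+\frac{1+\log D}{D}\,n+\varepsilon n\,(\log D+\log^2D)+O(\log^2n).\]
Taking $D$ large and then $\varepsilon$ small finishes the proof.
\end{proof}

\section{Generators of the permutation group}\label{sec:gen}

In this section $X$ is an arbitrary indecomposable solution of size $n\ge2$. A solvable primitive group of degree $b$ has order at most $b^4$, by P\'alfy \cite{Pa} and Wolf \cite{Wo}. The solvable transitive group $\GG(X)$ embeds, as a permutation group, into the iterated wreath product of its primitive components, whose degrees multiply to $n$. In particular, its exponent is at most $n^4$.

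\begin{lemma}\label{lem:class}
There is an integer $d$ with $2\le d\le n^5$ and $dG(X)\subseteq\Soc G(X)$.
\end{lemma}

\begin{proof}
Let $x\in X$. By \eqref{basic} and induction, $\lambda_{kx}^{-1}(x)=\delta^k(x)$ for $k\ge0$. So $g=kx$ fixes $x$ for some $k$ with $1\le k\le n$, and then $g^j=jkx$ for all $j\ge1$. Let $d$ be $k$ times the order of $\lambda_g$. Then $dx$ lies in the socle, and so does $dy$ for every $y\in X$, by transitivity. Finally $d\ge2$, because $\GG(X)$ is non-trivial.
\end{proof}

We now work in the finite brace $G=G(X)/dG(X)$, a quotient of the kind studied by Dehornoy \cite{De}. Its additive group is $\Z_d^X$, and it maps onto $\GG(X)$.

Let $p^e>1$ be the exact power of a prime $p$ dividing $d$. Let $P$ and $Q$ be the $p$-part and the $p'$-part of the additive group of $G$. Both are $\lambda$-invariant, hence subgroups, and $G=QP$. For $y\in X$ let $y_p$ be its component in $P$, so that $\lambda_g(y_p)=g(y)_p$. The elements $y_p$ span $P$ additively and form a $\lambda$-invariant set. By \eqref{basic}, they also generate $P$ as a group. We call a vector \emph{$p$-reduced} if it has the form
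\[p^j\sum_{y\in X}c_y\,y_p,\qquad 0\le j<e,\quad 0\le c_y<p .\]

We need a lemma on $p$-groups. The description of the graded permutation module in its proof goes back to Alperin \cite{Al}.

\begin{lemma}\label{lem:jennings}
Let a finite $p$-group $P$, generated by a set $\mathcal Y$, act transitively on a set $O$ of size $p^k$. Let $\mathcal M=\F_p^O$, and let $\mathcal I$ be the augmentation ideal of $\F_p[P]$. Then there are $a_1,\dots,a_k\in\mathcal Y$ such that
\[\mathcal I^{i+1}\mathcal M=\sum_{l=1}^k(a_l-1)\,\mathcal I^i\mathcal M+\mathcal I^{i+2}\mathcal M\qquad\text{for all }i\ge0 .\]
\end{lemma}

\begin{proof}
Let $P_i=\{g\in P\mid g-1\in\mathcal I^i\}$. By the theorem of Jennings and Quillen \cite{Qu}, $\mathfrak g=\bigoplus_i P_i/P_{i+1}$ is a restricted Lie algebra, and $g\mapsto g-1$ identifies its restricted enveloping algebra $u(\mathfrak g)$ with $\bigoplus_i\mathcal I^i/\mathcal I^{i+1}$. This algebra is generated by the classes in degree one of the elements $a-1$, $a\in\mathcal Y$.

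Let $x\in O$. The module $\overline{\mathcal M}=\bigoplus_i\mathcal I^i\mathcal M/\mathcal I^{i+1}\mathcal M$ is generated by the class $\bar x$ of $x$. The stabilizer of $x$ gives a restricted subalgebra $\mathfrak h\subseteq\mathfrak g$ of codimension $k$ that annihilates $\bar x$. By the Poincar\'e--Birkhoff--Witt theorem, $u(\mathfrak g)/u(\mathfrak g)\mathfrak h$ has dimension $p^k$, so it is isomorphic to $\overline{\mathcal M}$. By the same theorem, for every restricted subalgebra $\mathfrak a$, the space $u(\mathfrak a)\bar x$ has dimension $p^{\dim\mathfrak a/(\mathfrak a\cap\mathfrak h)}$.

Start with $\mathfrak a=0$. As long as $u(\mathfrak a)\bar x\ne\overline{\mathcal M}$, this subspace is not preserved by the class of $a-1$ for some $a\in\mathcal Y$. Adjoining that class to $\mathfrak a$ multiplies the dimension by at least $p$. After at most $k$ steps, the chosen classes generate $\overline{\mathcal M}$ from $\bar x$. Since they have degree one, the claim follows.
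\end{proof}

\begin{proposition}\label{prop:hall}
Let $p^v$ be the exact power of $p$ dividing $n$. There is a set $S_p$ of at most $e+3v\log_pn$ $p$-reduced vectors such that $G=\langle Q,S_p\rangle$.
\end{proposition}

\begin{proof}
Let $O$ be a smallest orbit of $P$ on $X$, and let $x\in O$. Its size $p^k$ divides all orbit sizes, so $k\le v$. Apply Lemma~\ref{lem:jennings} to $\mathcal Y=\{y_p\mid y\in X\}$, and write $a_l=(y_l)_p$ with $y_l\in X$.

Let $W$ be the additive span of $\{y_p\mid y\in O\}$. Each \emph{layer} $p^jW/p^{j+1}W$, for $j<e$, is a $P$-module isomorphic to $\mathcal M$. Refining every layer by the submodules $\mathcal I^i\mathcal M$, we get a chain
\[W=W_0>W_1>\dots>W_f=0\]
of $P$-invariant additive subgroups, with $P$ acting trivially on the factors. So the $W_s$ are subbraces, and $u\mapsto u+W_{s+1}$ is a homomorphism from the multiplicative group of $W_s$ onto the vector space $\overline W_s=W_s/W_{s+1}$. Every element of $\overline W_s$ has a $p$-reduced representative.

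Let $\Sigma_{s,l}\subseteq\overline W_s$ be the image of the stabilizer of $y_l$ in $W_s$. Its index is $|W_s(y_l)|/|W_{s+1}(y_l)|$. So, for a fixed $l$, the codimensions of the $\Sigma_{s,l}$ add up to at most $\log_pn$. Let $S_p$ consist of the following elements:
\begin{enumerate}
\item[(a)] $a_1,\dots,a_k$, and $p^jx_p$ for $0\le j<e$;
\item[(b)] for all $s$ and $l$, $p$-reduced vectors $u\in W_s$ representing a basis of a complement to $\Sigma_{s,l}$;
\item[(c)] for each such $u$ with $s+1<f$, a $p$-reduced representative of $(\lambda_{a_l}-1)u$ in $\overline W_{s+1}$.
\end{enumerate}
Then $|S_p|\le e+k+2k\log_pn\le e+3v\log_pn$. Put $H=\langle S_p\rangle$ and $H_s=H\cap W_s$.

First we show that
\begin{equation}\label{orbits}
H_s(y_l)=W_s(y_l)\qquad\text{for all }s,l .
\end{equation}
By (b), $W_s$ is the product of $H_s$, $W_{s+1}$ and the stabilizer of $y_l$ in $W_s$. Hence $W_s(y_l)=H_sW_{s+1}(y_l)$, and \eqref{orbits} follows by downward induction on $s$.

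Next we show, by upward induction, that $H_s$ maps onto $\overline W_s$. If $\overline W_s$ is the top factor of a layer, it is spanned by some $p^jx_p$. Otherwise Lemma~\ref{lem:jennings} gives $\overline W_s=\sum_l(\lambda_{a_l}-1)\overline W_{s-1}$. In view of (c), it suffices to obtain $(\lambda_{a_l}-1)\xi$ for every $\xi\in\Sigma_{s-1,l}$.

By induction, $\xi$ is represented by some $u\in H_{s-1}$. Then $u(y_l)\in W_s(y_l)=H_s(y_l)$. After multiplying $u$ on the left by an element of $H_s$, we may assume that $u$ fixes $y_l$, and hence $a=a_l$. By \eqref{conj} and \eqref{basic},
\[u^{-1}a^{-1}ua=u^{-1}\lambda_a^{-1}(u)=\lambda_u^{-1}\bigl(\lambda_a^{-1}(u)-u\bigr).\]
This element lies in $H_s$, and its image in $\overline W_s$ is $-(\lambda_a-1)\xi$. This completes the induction, and so $W\subseteq H$.

Finally, for $g\in Q$ and $y\in O$, we have $g\,y_p=g(y)_p+g\in g(y)_p\,Q$ by \eqref{basic}. So $\langle Q,H\rangle$ contains $g(y)_p$. Since $X=QP(x)=Q(O)$, it contains all the generators of $P$, and therefore equals $G$.
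\end{proof}

The last step is a counting argument of Gasch\"utz \cite{Ga}.

\begin{proposition}\label{prop:gen}
The group $G$ is generated by $S=\bigcup_{p\mid d}S_p$ and two further elements.
\end{proposition}

\begin{proof}
We use induction along a chief series. Let $\tilde G$ be a quotient of $G$, and let $A$ be a minimal normal subgroup of $\tilde G$. It is an elementary abelian $p$-group for some $p\mid d$. Suppose that $\tilde G/A$ is generated by the images of $S$, $g_1$ and $g_2$.

For $v_1,v_2\in A$, the subgroup $\langle S,v_1g_1,v_2g_2\rangle$ of $\tilde G$ is either $\tilde G$ or a complement to $A$. Different pairs cannot give the same complement. So it suffices to show that at most $|A|<|A|^2$ complements contain the image of $S$.

If there is one such complement, then all of them correspond to cocycles $\tilde G/A\to A$ vanishing on $S$. We regard these as cocycles on $G$. The order of $Q$ is prime to $p$, so the restriction of a cocycle to $Q$ is one of at most $|A|$ coboundaries. By Proposition~\ref{prop:hall}, this restriction determines a cocycle vanishing on $S$.
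\end{proof}

\section{Enumeration of all indecomposable solutions}\label{sec:enum}

We use the theorem of Dixon \cite{Di} that a solvable subgroup of $\Sym(n)$ has order at most $24^{(n-1)/3}$.

\begin{proof}[Proof of Theorem~\ref{th:B}]
Write $d=\prod p^{e_p}$ and $n=\prod p^{v_p}$, and put $s_p=\lfloor e_p+3v_p\log_pn\rfloor$ for $p\mid d$. By Lemma~\ref{lem:class},
\begin{equation}\label{sum}
\sum_{p\mid d}s_p\le\sum_{p\mid d}s_p\log p\le\log d+3\log n\sum_pv_p\le5\log n+3\log^2n .
\end{equation}
Together with Proposition~\ref{prop:gen}, this bounds the number of generators of $G$, and hence of $\GG(X)$.

The map $a\mapsto(a,\lambda_a)$ embeds $G$ into $\Z_d^X\rtimes\Sym(X)$. The image determines the solution, because $(x,\sigma_x)$ is its only element with first coordinate $x$. So the solution is determined, up to isomorphism, by the following data.
\begin{itemize}
\item The number $d$, for which there are at most $n^5$ choices.
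\item An iterated wreath product of solvable primitive groups that contains $\GG(X)$. There are at most $n^{\log n}$ sequences of degrees $b_i$, and $\sum b_i\le n$. A component of degree $b$ has at most $4\log b$ generators, so there are at most $(b!)^{4\log b}$ choices for it. This gives $2^{O(n\log^2n)}$ choices in all.
\item The generators of Proposition~\ref{prop:gen}, as vectors. There are at most $e_pp^n=p^{O(n)}$ $p$-reduced vectors. By \eqref{sum}, the sets $S_p$ can be chosen in $2^{O(n\log^2n)}$ ways. The two further generators can be chosen in $d^{2n}=2^{O(n\log n)}$ ways.
\item The permutations $\lambda_a$ of these $O(\log^2n)$ generators. They lie in the chosen wreath product, which is solvable and so has order $2^{O(n)}$.
\end{itemize}
The product of these bounds is $2^{O(n\log^2n)}$.
\end{proof}

\begin{corollary}\label{cor:V}
The proportion of indecomposable solutions among all solutions of size $n$ is at most $2^{-n^2/4+O(n\log^2n)}$.
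\end{corollary}

\begin{proof}
Let $k=\lfloor n/2\rfloor$. For every $k\times k$ matrix $(c_{ij})$ over $\Z_2$, the permutations $\sigma_{(i,a)}(j,b)=(j,b+c_{ij})$ of $\{1,\dots,k\}\times\Z_2$ satisfy \eqref{cycle} and define a solution. (These are $2$-reductive solutions; see \cite[Section~3]{JP}.) For odd $n$, add a point that is fixed by all permutations and acts trivially. So there are at least $2^{k^2}/n!$ solutions of size $n$, and we apply Theorem~\ref{th:B}.
\end{proof}

What remains of the conjecture of \cite{JP} concerns only solutions with $\Ret(X)=X$. Indeed, let $Z$ be any indecomposable solution of size $m$. Its socle has rank $m$, and $|\GG(Z)|<4^m$ by Dixon's theorem. So every subgroup of $G(Z)$ has a normal series with abelian factors that need at most $3m$ generators in total. The proofs of Lemma~\ref{lem:count} and Corollary~\ref{cor:first}, with $3m$ in place of $m$, then show that at most $2^{3n+O(\log^2n)}$ indecomposable solutions of size $n$ have a given iterated retraction. Thus an exponential bound for the irretractable indecomposable solutions would give one for $N(n)$. Theorem~\ref{th:A} suggests a more precise question, which we leave open.

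\begin{ques}
Is $\log N(n)=\gamma(n)\,n+o(n)$ as $n\to\infty$ through all integers?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AMV} \"O. Akg\"un, M. Mereb, L. Vendramin, {\it Enumeration of set-theoretic solutions to the Yang--Baxter equation}, Math. Comp. {\bf 91} (2022), 1469--1481.

\bibitem{Al} J. L. Alperin, {\it Loewy structure of permutation modules for $p$-groups}, Quart. J. Math. Oxford {\bf 39} (1988), 129--133.

\bibitem{BCJ} D. Bachiller, F. Ced\'o, E. Jespers, {\it Solutions of the Yang--Baxter equation associated with a left brace}, J. Algebra {\bf 463} (2016), 80--102.

\bibitem{CT} M. Castelli, S. Trappeniers, {\it Studying solutions of the Yang--Baxter equation through skew braces, with an application to indecomposable involutive solutions with abelian permutation group}, arXiv:2303.00581.

\bibitem{CJO} F. Ced\'o, E. Jespers, J. Okni\'nski, {\it Braces and the Yang--Baxter equation}, Comm. Math. Phys. {\bf 327} (2014), 101--116.

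\bibitem{CO} F. Ced\'o, J. Okni\'nski, {\it Indecomposable solutions of the Yang--Baxter equation of square-free cardinality}, Adv. Math. {\bf 430} (2023), 109221.

\bibitem{DW} A. Darlington, M. Wiertel, {\it Indecomposable solutions with permutation brace of size $p^3$ and permutation braces of small sizes}, arXiv:2607.09898.

\bibitem{De} P. Dehornoy, {\it Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs}, Adv. Math. {\bf 282} (2015), 93--127.

\bibitem{DPT} C. Dietzel, S. Properzi, S. Trappeniers, {\it Indecomposable involutive set-theoretical solutions to the Yang--Baxter equation of size $p^2$}, arXiv:2403.18653.

\bibitem{Di} J. D. Dixon, {\it The Fitting subgroup of a linear solvable group}, J. Austral. Math. Soc. {\bf 7} (1967), 417--424.

\bibitem{Dr} V. G. Drinfeld, {\it On some unsolved problems in quantum group theory}, Lecture Notes in Math. {\bf 1510}, Springer, 1992, 1--8.

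\bibitem{ESS} P. Etingof, T. Schedler, A. Soloviev, {\it Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. {\bf 100} (1999), 169--209.

\bibitem{Ga} W. Gasch\"utz, {\it Die Eulersche Funktion endlicher aufl\"osbarer Gruppen}, Illinois J. Math. {\bf 3} (1959), 469--476.

\bibitem{JP} P. Jedli\v cka, A. Pilitowska, {\it Indecomposable involutive solutions of the Yang--Baxter equation of multipermutation level 2 with non-abelian permutation group}, J. Combin. Theory Ser. A {\bf 197} (2023), 105753; arXiv:2207.02944.

\bibitem{JP25} P. Jedli\v cka, A. Pilitowska, {\it Indecomposable non-degenerate 2-permutational solutions of the Yang--Baxter equation}, arXiv:2508.17981.

\bibitem{JO} E. Jespers, J. Okni\'nski, {\it Monoids and groups of I-type}, Algebr. Represent. Theory {\bf 8} (2005), 709--729.

\bibitem{LS} A. Lubotzky, D. Segal, {\it Subgroup growth}, Birkh\"auser, 2003.

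\bibitem{Pa} P. P. P\'alfy, {\it A polynomial bound for the orders of primitive solvable groups}, J. Algebra {\bf 77} (1982), 127--137.

\bibitem{Qu} D. Quillen, {\it On the associated graded ring of a group ring}, J. Algebra {\bf 10} (1968), 411--418.

\bibitem{Rump05} W. Rump, {\it A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. {\bf 193} (2005), 40--55.

\bibitem{Rump07} W. Rump, {\it Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra {\bf 307} (2007), 153--170.

\bibitem{Rump20} W. Rump, {\it Classification of indecomposable involutive set-theoretic solutions to the Yang--Baxter equation}, Forum Math. {\bf 32} (2020), 891--903.

\bibitem{Rump23} W. Rump, {\it Primes in coverings of indecomposable involutive set-theoretic solutions to the Yang--Baxter equation}, Bull. Belg. Math. Soc. Simon Stevin {\bf 30} (2023), 260--280.

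\bibitem{Wo} T. R. Wolf, {\it Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. {\bf 34} (1982), 1097--1111.

\end{thebibliography}
\end{document}
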